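# Leray's third Cauchy–Fantappiè formula on arbitrary domains, and the functions it represents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joiţa and Lárusson showed that Leray's third Cauchy–Fantappiè formula can fail, and characterized its validity on contractible domains. We prove the characterization on every domain in $\mathbb C^n$ and give an explicit correction term. We then study the space of functions for which the uncorrected formula holds. It is always closed and infinite-dimensional. For $n\ge2$, an algebraic hypersurface and a pseudoconvex domain, it is exactly the range of a transposed Picard–Fuchs system. For $n\ge2$ and any domain, its intersection with a given finite-dimensional space can be prescribed arbitrarily. In particular, the formula can hold for $f=1$ and fail for other functions.

## 1. Introduction

### The formula

Let $X\subset\mathbb C^n$ be a domain with a base point, which we take to be $0$ after a change of coordinates. Let $[t:\xi]=[t:\xi_1:\dots:\xi_n]$ be homogeneous coordinates on $\mathbb P^n$. In $Y=\mathbb P^n\times X$ consider
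$$P=\{t=0\}=\mathbb P^{n-1}\times X,\qquad Q=\{t+\xi_1x_1+\dots+\xi_nx_n=0\}.$$
Put
$$\omega=dx_1\wedge\dots\wedge dx_n,\qquad \omega'=\omega'(\xi)=\sum_{k=1}^n(-1)^{k-1}\xi_k\,d\xi_1\wedge\dots\wedge\widehat{d\xi_k}\wedge\dots\wedge d\xi_n,$$
$$\Phi=t^{-n}\omega'\wedge\omega,\qquad \Psi=\tfrac1n\,d\Phi .$$
Homology and cohomology have complex coefficients. We write $\delta$ for Leray's coboundary (tube) map and $\operatorname{Res}$ for the dual of $\delta/2\pi i$.

Let $\beta$ be the cycle $\mathbb P^{n-1}\times\{0\}\subset P\cap Q$. With the appropriate orientation of $\beta$, Leray's second formula [L], [JL, §1] states that for $f\in\mathcal O(X)$,
$$f(0)=-\kappa\int_\beta\operatorname{Res}_{P\cap Q}(f\Phi|_Q),\qquad \kappa=\frac{(n-1)!}{(2\pi i)^{n-1}}. \tag{1}$$

Let $S\subset Y$ be a closed smooth complex hypersurface, and put $D=P\cap S$. Call $S$ *admissible* if $P,Q,S$ are in general position and $\beta$ is homologous in $P$ to a cycle in $D$. The second requirement is the "topological condition" of [JL]. It holds if $D$ contains a fibre of $P\to X$.

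A *Leray class* is a class $\gamma\in H_{2n-1}(P,(P\cap Q)\cup D)$ whose boundary in $H_{2n-2}(P\cap Q,D\cap Q)$ is the class of $\beta$. Put
$$I_\gamma(f)=\frac{n!}{(2\pi i)^{n-1}}\int_\gamma\operatorname{Res}_{(P,Q\cup S)}f\Psi .$$
We say that *the third formula holds for $f$* if $I_\gamma(f)=f(0)$ for every Leray class $\gamma$. Let $V_S\subset\mathcal O(X)$ be the space of such $f$.

### What was known

Leray [L] stated the third formula for convex $X$. Joiţa and Lárusson found counterexamples and proved the following.

**Theorem** ([JL]). *Let $S$ be admissible. For $f\in V_S$ it is necessary that $\operatorname{Res}_{(P,S)}f\Psi=0$, and sufficient that the class*
$$r_f:=\operatorname{Res}_{D}(f\Phi|_S)\in H^{2n-2}(D)$$
*vanish. If $X$ is contractible, or more generally if $H_{2n-2}(P)$ and $H_{2n-2}(P\cap Q)$ are one-dimensional, then $r_f=0$ is also necessary.*

They add: "We do not have an example where the formula holds for $f=1$ but fails for other $f$. In fact, we know nothing about the set of functions for which the formula holds beyond the obvious fact that it is a vector subspace of $\mathcal O(X)$." I know of no later progress on their theorem or on these questions.

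### New results

Over a polydisc $X'\subset X$, the hypersurface $S$ has a reduced equation $s(t,\xi,x)=0$. Here $s$ is a homogeneous polynomial in $(t,\xi)$ with coefficients in $\mathcal O(X')$, unique up to a unit of $\mathcal O(X')$. Its degree $m\geq0$ does not depend on $X'$. Set
$$q=s|_{t=0},\qquad \ell=\frac{\partial^n\log s}{\partial t^n}\Big|_{t=0},\qquad \Lambda=\ell\,\omega'\wedge\omega .$$
The function $\ell$ is independent of the choice of $s$ and homogeneous of degree $-n$ in $\xi$, and $q^n\ell$ is polynomial in $\xi$. So $\Lambda$ is a globally defined holomorphic form of top degree on $U=P\setminus D$. Let $\pi:U\to X$ be the projection.

The first theorem removes all hypotheses on $X$ and corrects Leray's formula.

**Theorem A.** *Let $X$ be any domain, let $S$ be admissible, and let $f\in\mathcal O(X)$. Every Leray class $\gamma$ is represented by a chain with boundary $\beta-c$, where $c$ is a cycle in $D$, and then*
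$$f(0)=I_\gamma(f)+\frac1{(2\pi i)^n}\int_{\delta c}f\Lambda . \tag{2}$$
*Moreover, the following are equivalent:*

1. *the third formula holds for $f$;*
2. *$r_f=0$;*
3. *the class $[f\Lambda]\in H^{2n-1}(U)$ lies in $\pi^*H^{2n-1}(X)$.*

If $n\ge2$ and $X$ is pseudoconvex, then $H^{2n-1}(X)=0$. In that case the formula holds for $f$ if and only if the explicit form $f\Lambda$ is exact on $U$.

**Theorem B.** *Let $X$ be any domain and let $S$ be admissible. If $m=0$, then $V_S=\mathcal O(X)$. If $m\geq1$, then:*

1. *$V_S$ is closed and contains the range of a nonzero differential operator with coefficients in $\mathcal O(X)$ and order at most $(m-1)^n$. In particular, $V_S$ is infinite-dimensional.*
2. *If $n=1$ or $m=1$, then $V_S$ is the ideal of functions vanishing on a discrete subset of $X$.*

Call $S$ *algebraic* if a single polynomial $s\in\mathbb C[t,\xi,x]$ is a reduced equation for it over all of $X$. All the examples in [JL] are algebraic. For such $S$, let $R=\mathbb C[x,\xi,1/q]$, graded by degree in $\xi$, and let $W=\mathbb C\langle x,\partial_x\rangle$ be the Weyl algebra. The *Picard–Fuchs ideal*, or ideal of telescopers, of $\ell$ is the left ideal
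$$\mathcal I=\Big\{L\in W:\ L\ell\in\sum_{j=1}^n\partial_{\xi_j}R_{1-n}\Big\}.$$
It depends only on $s$, and it is finitely generated because $W$ is Noetherian. The transpose of an operator is defined by $(a\,\partial_x^\alpha)^*g=(-\partial_x)^\alpha(ag)$.

**Theorem C.** *Let $n\ge2$, let $X$ be pseudoconvex, and let $S$ be admissible and algebraic with $m\ge1$. If $L_1,\dots,L_k$ generate $\mathcal I$, then*
$$V_S=L_1^*\mathcal O(X)+\dots+L_k^*\mathcal O(X).$$

Pseudoconvexity cannot be dropped (see the end of §4). We make no claim that an analogue holds for non-algebraic $S$.

**Theorem D.** *Let $n\ge2$, let $X$ be any domain, and let $E\subset F$ be finite-dimensional subspaces of $\mathcal O(X)$. There is an admissible $S$ with $m=2n$ such that $V_S\cap F=E$. If $F$ consists of polynomials, $S$ can be taken algebraic.*

By Theorem B, the formula can hold for $1$ without holding for all $f$ only if $n\geq 2$ and $m\ge2$. It already happens when $n=m=2$.

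**Example E.** *For $X=\mathbb C^2$, the hypersurface*
$$S=\{x_1t^2+(1-x_1^2)\xi_1^2+(1-x_2^2)\xi_2^2=0\}$$
*is admissible, and the third formula holds for $f$ if and only if*
$$\int_{-1}^1\!\int_{-1}^1\frac{x_1f(x_1,x_2)\,dx_1\,dx_2}{\sqrt{(1-x_1^2)(1-x_2^2)}}=0 .$$
*Thus it holds for $1$, $x_2$ and $x_1x_2$, and fails for $x_1$ and $x_1x_2^2$. So $V_S$ is neither an ideal nor an algebra.*

## 2. Proof of Theorem A

We use three standard facts from residue theory [L].

- Residues anticommute with the connecting maps of relative cohomology.
- The residue maps of two transverse smooth hypersurfaces anticommute.
- For a closed smooth hypersurface $T$ in a complex manifold $Z$, the sequence
$$H^p(Z)\to H^p(Z\setminus T)\xrightarrow{\operatorname{Res}}H^{p-1}(T)\to H^{p+1}(Z) \tag{3}$$
is exact, where the last arrow is the Gysin map.

**Step 1: the error is a period of $r_f$.** Let $\Gamma$ be a chain representing a Leray class $\gamma$. By definition, $\partial\Gamma=\beta+\partial\Gamma'-c$ with $\Gamma'$ a chain in $P\cap Q$ and $c$ a chain in $D$. Replacing $\Gamma$ by $\Gamma-\Gamma'$ gives $\partial\Gamma=\beta-c$, and $c$ is a cycle. Conversely, every cycle $c$ in $D$ homologous to $\beta$ in $P$ arises from a Leray class in this way.

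Let $\varphi=f\Phi$, so that $d\varphi=nf\Psi$. The form $\varphi$ is closed on $Q\setminus P$ and on $S\setminus P$, and vanishes on their intersection, for dimensional reasons. As observed in [JL, §2],
$$[d\varphi]=\partial_Q^*[\varphi|_Q]+\partial_S^*[\varphi|_S]\quad\text{in }H^{2n}(Y\setminus P,Q\cup S),$$
where $\partial_Q^*,\partial_S^*$ are the two connecting maps. Take residues along $P$, integrate over $\gamma$, and use (1):
$$I_\gamma(f)=-\kappa\int_\beta\operatorname{Res}_{P\cap Q}(\varphi|_Q)+\kappa\int_c r_f=f(0)+\kappa\int_c r_f. \tag{4}$$
In particular, condition 2 implies condition 1.

**Step 2: computing $r_f$.** Consider
$$\Theta=d\log(s/t^m)\wedge\varphi .$$
Since $\varphi$ contains the factor $\omega$, this form is unchanged when $s$ is multiplied by a unit depending only on $x$. So $\Theta$ is a global holomorphic form of top degree on $Y\setminus(P\cup S)$, and it is closed. It has a simple pole along $S\setminus P$, with residue $\varphi|_S$.

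In a chart $\xi_j=1$ we have
$$\Theta=\Big(\frac{\partial\log s}{\partial t}-\frac mt\Big)\frac{dt}{t^n}\wedge f\,\omega'\wedge\omega .$$
The tube over a cycle in $U$ can be formed from small circles in the fibres of $([t:\xi],x)\mapsto([\xi],x)$. Integrating over these circles shows that the residue of $\Theta$ along $U$ is $[f\Lambda]/(n-1)!$. Since the two iterated residues anticommute,
$$(n-1)!\,r_f=-\operatorname{Res}_D[f\Lambda]. \tag{5}$$
Equations (4) and (5) give (2).

As a check on signs, let $n=1$ and $s=at+(x-1)\xi_1$. Then $\Lambda=a\,dx/(x-1)$, and (2) gives $I_\gamma(f)=f(0)-af(1)$, as in [JL, Example A].

If $m=0$, then $\Lambda=0$ and all three conditions hold. Assume from now on that $m\ge1$.

**Step 3: conditions 2 and 3 are equivalent.** Let $h$ be the hyperplane class. By the Künneth formula,
$$H^*(Y)=H^*(X)[h]/(h^{n+1}),\qquad H^*(P)=H^*(X)[h]/(h^{n}).$$
The divisor $S$ has class $mh+e$ for some $e\in H^2(X)$. This class vanishes on $U$, so $h|_U=-\pi^*e/m$. Hence the image of $H^{2n-1}(P)$ in $H^{2n-1}(U)$ is $\pi^*H^{2n-1}(X)$. The equivalence follows from (3) and (5).

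**Step 4: condition 1 implies condition 2.** Let $i:D\to P$, $k:D\to S$ and $\iota:S\to Y$ be the inclusions. By (4), $r_f$ vanishes on the nonempty affine subspace $i_*^{-1}[\beta]$ of $H_{2n-2}(D)$. Hence it vanishes on $\ker i_*$, and it induces a functional on $\operatorname{im}i_*$ that vanishes at $[\beta]$. Extending this functional to $H_{2n-2}(P)$, we obtain
$$r_f=i^*u,\qquad u\in H^{2n-2}(P),\qquad u(\beta)=0 .$$
The last equation says that $u$ has no $h^{n-1}$ term. So $u$ is the restriction of a class
$$\tilde u=\sum_{j=1}^{n-1}u_j\,h^{n-1-j}\in H^{2n-2}(Y),\qquad u_j\in H^{2j}(X).$$

Because $r_f$ is a residue, (3) for $D\subset S$ gives $k_*r_f=0$. The divisor $D\subset S$ has class $\iota^*h$, so by the projection formula
$$0=k_*k^*\iota^*\tilde u=\iota^*(h\tilde u).$$
Applying the Gysin map $\iota_*$ gives
$$(mh+e)\,h\,\tilde u=0\quad\text{in }H^*(Y).$$
Suppose $\tilde u\ne0$, and let $j\geq1$ be the least index with $u_j\ne0$. Then $n+1-j\le n$, and the coefficient of $h^{n+1-j}$ on the left is $mu_j\neq0$. This is a contradiction. So $\tilde u=0$ and $r_f=0$. ∎

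## 3. Proof of Theorem B

The case $m=0$ was settled above, so let $m\geq1$. Let $\hat U\subset(\mathbb C^n\setminus0)\times X$ be the cone over $U$.

**Lemma 1.** *Let $A_j,B_j$ be holomorphic on $\hat U$ and homogeneous in $\xi$ of degrees $1-n$ and $-n$ respectively. Then*
$$\Big(\sum_j\partial_{\xi_j}A_j+\sum_j\partial_{x_j}B_j\Big)\,\omega'\wedge\omega$$
*is exact on $U$. Consequently, if $L$ is a differential operator in $x$ with coefficients in $\mathcal O(X)$ and $L\ell=\sum_j\partial_{\xi_j}A_j$, then $L^*\mathcal O(X)\subset V_S$.*

*Proof.* Put
$$\mathrm{vol}=d\xi_1\wedge\dots\wedge d\xi_n\wedge\omega,\qquad \mathcal E=\sum\xi_j\partial_{\xi_j},\qquad v=\sum A_j\partial_{\xi_j}+\sum B_j\partial_{x_j}.$$
The form $v\lrcorner\,\mathrm{vol}$ is invariant under scaling of $\xi$. Hence $\eta=-\mathcal E\lrcorner\,(v\lrcorner\,\mathrm{vol})$ descends to $U$, and Cartan's formula gives
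$$d\eta=\mathcal E\lrcorner\,d(v\lrcorner\,\mathrm{vol})=(\operatorname{div}v)\,\omega'\wedge\omega. \tag{6}$$
For $g\in\mathcal O(X)$, the Leibniz rule shows that $(L^*g)\ell-gL\ell$ has the form $\sum\partial_{x_j}B_j$. Also $gL\ell=\sum\partial_{\xi_j}(gA_j)$. So $(L^*g)\Lambda$ is exact, and Theorem A applies. ∎

**Proof of part 1.** By (2), $V_S$ is an intersection of kernels of continuous functionals, so it is closed. For $n=1$ the other assertions follow from part 2 and the Weierstrass theorem. Let $n\ge2$.

Let $K$ be the field of meromorphic functions on $X$. By Kajiwara and Sakai [KS], $K$ is the fraction field of $\mathcal O(X)$ for every domain $X\subset\mathbb C^n$.

Fix a monomial in $\xi$ whose coefficient in $q$ is not identically zero, and divide each local equation $s$ by that coefficient. The results agree and define $s\in K[t,\xi]$. With this normalization $1/q$ is holomorphic on $\hat U$, and $\ell$ is unchanged. Let $R^K=K[\xi,1/q]$, so that $\ell\in R^K_{-n}$. We claim that
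$$\dim_K\Big(R^K_{-n}\Big/\sum_j\partial_{\xi_j}R^K_{1-n}\Big)\le(m-1)^n. \tag{7}$$

This is the Griffiths–Dwork reduction [G]. By Sard's theorem for $D\to X$, for almost every $x$ the polynomials $\partial_{\xi_j}q(\cdot,x)$ have no common nonzero root. So their resultant is nonzero in $K$, and $K[\xi]/(\partial_{\xi_1}q,\dots,\partial_{\xi_n}q)$ has a basis of $(m-1)^n$ monomials.

Take $G/q^k\in R^K_{-n}$ with $G\in K[\xi]$ and $k\geq1$. Write $G$ as a combination of basis monomials of degree $km-n$ plus $\sum G_j\partial_{\xi_j}q$, with $G_j$ homogeneous of degree $(k-1)m+1-n$. If $k=1$, this degree is negative and $G_j=0$. If $k\ge2$, then
$$(k-1)\frac{G_j\partial_{\xi_j}q}{q^k}=\frac{\partial_{\xi_j}G_j}{q^{k-1}}-\partial_{\xi_j}\Big(\frac{G_j}{q^{k-1}}\Big).$$
Each basis monomial occurs for at most one $k$, so induction on $k$ proves (7).

By (7), the elements $\partial_{x_1}^k\ell$ with $0\le k\le(m-1)^n$ are linearly dependent in the quotient. Clearing denominators gives a nonzero operator $L=\sum c_k\partial_{x_1}^k$ with $c_k\in\mathcal O(X)$ such that $L\ell=\sum\partial_{\xi_j}A_j$, where $A_j\in\mathcal O(X)[\xi,1/q]$ has degree $1-n$. Lemma 1 gives $L^*\mathcal O(X)\subset V_S$.

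Let $p$ be the order of $L$, and choose $w\in X$ with $c_p(w)\neq0$. For each $k\ge p$, the function $L^*\big((x_1-w_1)^k\big)$ vanishes at $w$ to order exactly $k-p$. So the range of $L^*$ is infinite-dimensional.

**Proof of part 2.** If $n=1$, then $P=X$, the set $D$ is discrete, and $\Lambda$ has at most simple poles. By (5) and Theorem A, $f\in V_S$ if and only if $f$ vanishes at the poles of $\Lambda$.

If $m=1$, write locally $s=a_0t+\sum_{j\ge1} a_j\xi_j$, and let $Z=\{a_1=\dots=a_n=0\}\subset X$. Since $dq\ne0$ along $D$, the map $a=(a_1,\dots,a_n)$ is a coordinate system near each $w\in Z$. So $Z$ is discrete.

The map $U\to X\setminus Z$ is a bundle with fibre $\mathbb C^{n-1}$. Hence the kernel of $\pi_*:H_{2n-1}(U)\to H_{2n-1}(X)$ is spanned by the lifts $\xi=\bar a$ of small spheres $|a|=\varepsilon$ around the points $w\in Z$. We have $\ell=(-1)^{n-1}(n-1)!\,a_0^n/q^n$. By the Bochner–Martinelli formula, the integral of $f\Lambda$ over such a lift is a nonzero constant times
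$$\frac{f(w)\,a_0(w)^n}{\det(\partial a/\partial x)(w)}.$$
By condition 3 of Theorem A,
$$V_S=\{f:\ f(w)=0\text{ for all }w\in Z\text{ with }a_0(w)\ne0\}. \tag{8}$$
This completes the proof. ∎

## 4. Proof of Theorem C

Lemma 1 gives the inclusion $\supset$. For the converse we use the following form of the decomposition theorem. It is [BBD, Théorème 6.2.5], transported by the Riemann–Hilbert correspondence [HTT, Chapter 7].

> If $\psi:Z\to B$ is a projective morphism of smooth complex algebraic varieties, then each cohomology module $\mathcal H^j\psi_+\mathcal O_Z$ of the $\mathcal D$-module direct image is a finite direct sum of simple $\mathcal D_B$-modules.

Consider the left $W$-modules
$$M=R_{-n}\Big/\sum_j\partial_{\xi_j}R_{1-n},\qquad N=W\cdot[\ell]\subset M.$$
Then $N\cong W/\mathcal I$. For any $W$-module $T$, write $T_X=\mathcal O(X)\otimes_{\mathbb C[x]}T$. By the Leibniz rule, this is a module over the ring $W_X=\mathcal O(X)\langle\partial_x\rangle$ of differential operators of finite order on $X$. Fix $f\in V_S$.

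**Step 1: $f\otimes[\ell]\in\sum_j\partial_{x_j}M_X$.** By Theorem A, $f\Lambda$ is exact on $U$. We first find a primitive with a pole of bounded order.

On $P$ consider the complex of analytic sheaves $\mathcal K^p=\Omega^p_P((p+n)D)$. Its hypercohomology is $H^*(U)$, via restriction of forms. Indeed, take local coordinates with $D=\{y=0\}$. Contraction with $y\partial_y$ maps $\mathcal K^p$ to $\mathcal K^{p-1}$. By Cartan's formula, the Laurent terms of nonzero weight under $y\partial_y$ therefore form an acyclic subcomplex. The weight-zero terms have cohomology with basis $1,dy/y$, which is the cohomology of a small polydisc minus $D$.

Since $q$ is a global equation for $D$, each $\mathcal K^p$ is a finite direct sum of pullbacks of bundles $\Omega^a_{\mathbb P^{n-1}}((p+n)m)$. These have no higher cohomology on $\mathbb P^{n-1}$, by Bott's vanishing theorem for positive twists. As $X$ is Stein, Cartan's Theorem B then gives $H^j(P,\mathcal K^p)=0$ for $j>0$. So $H^*(U)$ is computed by global sections, and
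$$f\Lambda=d\eta\quad\text{for some }\eta\in\Gamma(P,\mathcal K^{2n-2}).$$

The pullback of $\eta$ to $\hat U$ is invariant under scaling and satisfies $\mathcal E\lrcorner\,\eta=0$. After multiplication by a power of $q$, its coefficients are holomorphic on $(\mathbb C^n\setminus0)\times X$ and homogeneous in $\xi$. They are thus polynomial in $\xi$, because $n\geq2$. So the coefficients of $\eta$ lie in $\mathcal O(X)[\xi,1/q]=R_X$.

Define a vector field $v$ by
$$v\lrcorner\,\mathrm{vol}=-\frac{dq}{mq}\wedge\eta .$$
Euler's identity gives $\eta=-\mathcal E\lrcorner\,(v\lrcorner\,\mathrm{vol})$. By (6),
$$f\ell=\operatorname{div}v=\sum\partial_{\xi_j}A_j+\sum\partial_{x_j}B_j,$$
with $A_j,B_j\in R_X$ of degrees $1-n$ and $-n$. This proves Step 1.

**Step 2: $N$ is a direct summand of $M$ over a Zariski neighbourhood of $X$.** In this step all varieties and sheaves are algebraic. Let $B\subset\mathbb C^n$ be the complement of the projection of $\{q=0,\ dq=0\}\subset\mathbb P^{n-1}\times\mathbb C^n$. It is Zariski open and contains $X$. Let $\mathcal N\subset\mathcal M$ be the $\mathcal D_B$-modules defined by $N\subset M$. Let $p:\mathbb P^{n-1}\times B\to B$ be the projection, and let $i$ be the inclusion of the smooth divisor $D_B=\{q=0\}$.

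The direct image under a projection is computed by the relative de Rham complex [HTT, §1.5], and the complement of $D_B$ is affine over $B$. Relative top forms on $\{q\neq 0\}$ correspond to $R_{-n}\,\omega'$. The relatively exact ones correspond to $(\sum\partial_{\xi_j}R_{1-n})\,\omega'$, by (6) and the construction of $v$ in Step 1, with $x$ treated as a parameter. Therefore
$$\mathcal M=\mathcal H^0p_+\mathcal O(*D_B).$$
The sequence $0\to\mathcal O\to\mathcal O(*D_B)\to i_+\mathcal O_{D_B}\to0$ now gives an exact sequence
$$H^{n-1}_{\rm dR}(\mathbb P^{n-1})\otimes\mathcal O_B\to\mathcal M\to\mathcal H^0(p\circ i)_+\mathcal O_{D_B}.$$
The first map is zero. Indeed, since $n\ge2$, its source is either zero or generated by a positive power of $c_1(\mathcal O(1))$. That class vanishes off $D_B$, where $q$ trivializes $\mathcal O(m)$.

Thus $\mathcal M$ embeds in a module that is semisimple by the decomposition theorem. So $\mathcal M$ is semisimple, and there is a $\mathcal D_B$-linear retraction $\mathcal M\to\mathcal N$.

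**Step 3: passing to $X$.** Put $N'=\Gamma(B,\mathcal N)$. The retraction gives a $W$-linear map $M\to N'$ extending the natural map $N\to N'$.

Let $b_1,\dots,b_r$ generate the ideal of $\mathbb C^n\setminus B$. By quasi-coherence, $N\to N'$ becomes an isomorphism after inverting any $b_j$. The same is then true of $N_X\to N'_X$. The $b_j$ have no common zero in the Stein domain $X$, so they generate the unit ideal of $\mathcal O(X)$. Hence $N_X\to N'_X$ is an isomorphism.

We obtain a $W_X$-linear map $M_X\to N_X$ that sends $f\otimes[\ell]$ to $f\otimes[\ell]$. By Step 1,
$$f\otimes[\ell]\in\sum_j\partial_{x_j}N_X,\qquad\text{where } N_X=W_X\Big/\sum_iW_XL_i .$$
This means that there are $C_j,G_i\in W_X$ satisfying the operator identity
$$f=\sum_j\partial_{x_j}\circ C_j+\sum_iG_i\circ L_i .$$
Transpose it and apply the result to the constant function $1$. The first sum contributes zero, so $f=\sum_iL_i^*(G_i^*1)$. ∎

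**Pseudoconvexity cannot be dropped.** Let $n=2$ and
$$s=t+(x_1^2-1)\xi_1+(x_2-1)\xi_2.$$
Then $S$ is smooth and transverse to $P$. A failure of general position would give a point of $S\cap Q$ where $ds=\lambda\,d(t+\xi_1x_1+\xi_2x_2)$, the equation being taken modulo $dt$ if the point lies on $P$. The $d\xi_2$ components give $\lambda\ne1$. Off $P$ this contradicts the $dt$ components. On $P$, the $dx_2$ components give $\xi_2=0$, and then the equations of $Q$ and $S$ give both $x_1=0$ and $x_1^2=1$.

So general position holds. Also, $D$ contains the fibre over $(1,1)$. Hence $S$ is admissible over both $\mathbb C^2$ and $\mathbb C^2\setminus\{(-1,1)\}$. These domains have the same holomorphic functions and the same ideal $\mathcal I$. But by (8), $V_S$ is the ideal of $\{(\pm1,1)\}$ for the first and the ideal of $\{(1,1)\}$ for the second.

## 5. Proofs of Theorem D and Example E

### A family of diagonal hypersurfaces

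Let $n\geq2$, $\nu\in\{1,2\}$ and $m=\nu n$. Let $a_1(x_1),\dots,a_n(x_n)$ be nonconstant polynomials with simple roots. Put
$$q=\sum_ja_j(x_j)\xi_j^m,\qquad \ell_0=\frac{(\xi_1\cdots\xi_n)^{\nu-1}}q,\qquad\Lambda_0=\ell_0\,\omega'\wedge\omega .$$
If $\xi_j\ne0$, then $\partial_{\xi_j}q$ and $\partial_{x_j}q$ do not both vanish. So $D=\{q=0\}\subset P$ is smooth. It contains the fibre over every point where all the $a_j$ vanish. For $g\in\mathcal O(X)$,
$$s\equiv q+g(x)\,t^n(\xi_1\cdots\xi_n)^{\nu-1}\pmod{t^{n+1}}\quad\Longrightarrow\quad\Lambda=n!\,g\,\Lambda_0. \tag{9}$$

Define
$$T_j=a_j\partial_{x_j}+\big(1-\tfrac1n\big)a_j',\qquad H=\sum_jT_j\,\mathcal O(X).$$
A *cell* is a product $C=J_1\times\dots\times J_n\subset X$, where $J_j$ is a segment joining two distinct roots of $a_j$ and containing no other root. After choosing an orientation and branches, put
$$\mu_C(u)=\int_Cu\,\prod_ja_j^{-1/n}\;\omega .$$
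The integral converges absolutely.

**Lemma 2.** *Let $u\in\mathcal O(X)$.*

1. *If $u\in H$, then $u\Lambda_0$ is exact on $U$.*
2. *If $[u\Lambda_0]\in\pi^*H^{2n-1}(X)$, then $\mu_C(u)=0$ for every cell $C$.*

*Proof.* Direct differentiation gives
$$\Big(a_j\partial_{x_j}+\frac{a_j'}n\Big)\ell_0=\frac{a_j'}m\,\partial_{\xi_j}(\xi_j\ell_0).$$
Hence, for $v\in\mathcal O(X)$,
$$(T_jv)\,\ell_0=\partial_{x_j}(a_jv\ell_0)-\partial_{\xi_j}\big(\tfrac1m a_j'v\,\xi_j\ell_0\big).$$
Part 1 now follows from Lemma 1.

For part 2 we adapt the classical join construction of cycles for diagonal polynomials (compare [P]). Choose convex open neighbourhoods $O_j$ of $J_j$ that contain no further roots and satisfy $\prod O_j\subset X$. Let $\lambda_j(\theta)$, $\theta\in\mathbb R/2\pi\mathbb Z$, be a smooth figure-eight loop in $O_j$ that circles one endpoint of $J_j$ positively and the other negatively. Then $a_j\circ\lambda_j$ has winding number zero. So there is a smooth periodic function $\zeta_j$ with $a_j(\lambda_j)\zeta_j^m=1$.

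Fix $0<\varepsilon<n^{-1/2}$. Choose smooth maps $\chi_j:\mathbb C\to O_j$ with $\chi_j(re^{i\theta})=\lambda_j(\theta)$ for $r\ge\varepsilon$. Choose a smooth function $\rho$ that vanishes on $[0,\varepsilon]$ and has $\rho'>0$ on $(\varepsilon,\infty)$. On the unit sphere $S^{2n-1}$, with coordinates $w_j=r_je^{i\theta_j}$, define
$$x_j=\chi_j(w_j),\qquad\xi_j=\rho_j\,\zeta_j(\theta_j),\qquad\text{where }\rho_j=\rho(r_j).$$
Then $q=\sum\rho_j^m>0$, so this is a smooth map $\sigma:S^{2n-1}\to U$. Its projection to $X$ lies in the convex set $\prod O_j$. The hypothesis therefore gives $\int\sigma^*(u\Lambda_0)=0$.

Where some $r_j\le\varepsilon$, both $\xi_j$ and $d\xi_j$ vanish, so the integrand vanishes. The rest of the sphere is the product of a torus with
$$\Sigma=\{r\in\mathbb R^n:|r|=1,\ \text{all }r_j>\varepsilon\}.$$
There the pullback of $\omega$ contains every $d\theta_j$, so
$$\sigma^*(u\Lambda_0)=\frac{(\rho_1\cdots\rho_n)^{\nu-1}\,\omega'(\rho_1,\dots,\rho_n)}{\sum\rho_j^m}\wedge u(\lambda)\prod_j\zeta_j^\nu\;d\lambda_1\wedge\dots\wedge d\lambda_n .$$
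On $\Sigma$, the form $\omega'(\rho_1,\dots,\rho_n)$ is the area form times the positive function $\sum_kr_k\rho_k\prod_{j\ne k}\rho'(r_j)$. So the first factor has nonzero integral over $\Sigma$. Since $\zeta_j^\nu$ is a branch of $a_j^{-1/n}$, we conclude that
$$\int_{\lambda_1\times\dots\times\lambda_n}u\prod_j a_j^{-1/n}\,\omega=0 .$$

Now shrink each loop onto $J_j$. The small circles at the endpoints contribute nothing in the limit, because $1/n<1$. The segment is traversed in both directions, with branches differing by a factor $e^{\pm2\pi i/n}\ne1$. So the last integral is a nonzero constant times $\mu_C(u)$. ∎

### Proof of Theorem D

We may assume $F\ne0$. Choose a basis $f_1,\dots,f_k$ of $F$ such that $f_{r+1},\dots,f_k$ is a basis of $E$. Take $\nu=2$.

**Choice of $q$.** For $b\in\mathbb C^n$ and $\varepsilon>0$, put
$$a_j=\prod_{l=0}^k(x_j-b_j-l\varepsilon).$$
If $b$ and $\varepsilon$ are small, the cube $b+[0,k\varepsilon]^n$ lies in $X$. It contains the cells $C_l=b+[(l-1)\varepsilon,l\varepsilon]^n$, $1\le l\le k$, which have disjoint relative interiors.

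For almost every $b$, the hypersurface $D$ is transverse to $P\cap Q$ in $P$. To see this, let $D_0\subset\mathbb P^{n-1}\times\mathbb C^n$ be the hypersurface for $b=0$. After translation, the claim is that $D_0$ is transverse to $\{\sum\xi_j(x_j+b_j)=0\}$. This follows from parametric transversality, since the derivative of $\sum\xi_j(x_j+b_j)$ with respect to $b$ never vanishes. Fix such a small $b$.

**Integration by parts modulo $H$.** Put $a=a_1\cdots a_n$ and
$$\nabla_j=\partial_{x_j}-\frac{a_j'}{na_j}.$$
These operators commute, and they map $a^p\mathcal O(X)$ into $a^{p-1}\mathcal O(X)$ for $p\ge1$. For $v\in a\mathcal O(X)$ and $f\in\mathcal O(X)$,
$$f\,\nabla_jv+v\,\partial_{x_j}f=\nabla_j(fv)=T_j(fv/a_j)\in H .$$
By induction,
$$f\cdot(-\nabla)^\alpha v\equiv v\,\partial^\alpha f\pmod H\qquad\text{for }v\in a^p\mathcal O(X),\ |\alpha|\le p. \tag{10}$$

**Choice of $g$.** The Taylor series of the $f_i$ at $0$ are linearly independent. So there are multi-indices $\alpha_1,\dots,\alpha_k$ with $\Delta=\det(\partial^{\alpha_l}f_i)\not\equiv0$. Let $p=\max|\alpha_l|$.

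The functionals $u\mapsto\mu_{C_l}(a^p\Delta u)$, $1\le l\le k$, are linearly independent on $\mathbb C[x]$. Indeed, they are given by mutually singular measures on the cube $b+[0,k\varepsilon]^n$. These measures are nonzero, because $\Delta$ cannot vanish on an open subset of $b+\mathbb R^n$. Finally, polynomials are dense in the continuous functions on the cube.

We can therefore choose polynomials $u_1,\dots,u_r$ with
$$\mu_{C_l}(a^p\Delta u_i)=\delta_{il}\qquad(1\le i,l\le r).$$
Put $u_i=0$ for $i>r$. Cramer's rule gives $v_1,\dots,v_k\in\mathcal O(X)$ with $\sum_lv_l\,\partial^{\alpha_l}f_i=\Delta u_i$ for all $i$. Set
$$g=\sum_l(-\nabla)^{\alpha_l}(a^pv_l)\in\mathcal O(X).$$
If the $f_i$ are polynomials, so is $g$. By (10),
$$gf_i\equiv a^p\Delta u_i\pmod H\qquad(1\le i\le k). \tag{11}$$

**Choice of $S$.** Let $S$ be defined by
$$s=q+g\,t^n\xi_1\cdots\xi_n-\tau\,t^{2n},\qquad\tau\in\mathbb C.$$
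Along $P$, smoothness and general position follow from the choice of $q$. In the chart $t=1$, the hypersurface $S$ is the level set $q+g\,\xi_1\cdots\xi_n=\tau$. By Sard's theorem, we can choose $\tau$ to be a regular value of this function both on $Y\setminus P$ and on $Q\setminus P$. Since $D$ contains the fibre over $b$, the hypersurface $S$ is then admissible.

Let $f=\sum c_if_i$. By (9), (11) and part 1 of Lemma 2,
$$[f\Lambda]=n!\,\Big[a^p\Delta\sum_{i\le r}c_iu_i\;\Lambda_0\Big].$$
If $f\in E$, this class is zero, so $f\in V_S$ by Theorem A. If $f\in V_S$, then Theorem A and part 2 of Lemma 2, applied to $C_1,\dots,C_r$, give $c_1=\dots=c_r=0$. Hence $V_S\cap F=E$. ∎

### Proof of Example E

This is the case $n=2$, $\nu=1$, $a_j=1-x_j^2$, $g=x_1$ of (9).

**Admissibility.** We know that $dq\ne0$ along $D$ and that $D$ contains the fibre over $(1,1)$. At a point with $t=1$, the derivatives $\partial_ts=2x_1$ and $\partial_{x_1}s=1-2x_1\xi_1^2$ do not both vanish. So $S$ is smooth and transverse to $P$.

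Suppose general position fails at a point of $S\cap Q$. Then $ds=\lambda\,d(t+\xi_1x_1+\xi_2x_2)$ there, modulo $dt$ if $t=0$. For $j=2$, and also for $j=1$ if $t=0$, this gives
$$2(1-x_j^2)\xi_j=\lambda x_j,\qquad-2x_j\xi_j^2=\lambda\xi_j .$$
Multiplying these equations by $\xi_j$ and $x_j$ respectively and subtracting gives $\xi_j=0$. This rules out $t=0$.

So we may take $t=1$, and then $\xi_2=0$. The equation of $Q$ gives $\xi_1x_1=-1$, and the $dt$ components give $\lambda=2x_1$. The $dx_1$ components then give $\xi_1=-3/2$ and $x_1=2/3$. The $d\xi_1$ components now read $-5/3=8/9$, a contradiction. So $S$ is admissible.

**The space $V_S$.** Let $V_0$ be the space of entire functions $u$ for which $u\Lambda_0$ is exact. It is closed, being defined by the vanishing of periods. With $C=[-1,1]^2$, Lemma 2 gives
$$H\subset V_0\subset\ker\mu_C.$$
Since $T_jx_j^k=kx_j^{k-1}-(k+1)x_j^{k+1}$, every polynomial is congruent to a constant modulo $H$. So the closed subspace $V_0+\mathbb C$ contains all polynomials and equals $\mathcal O(\mathbb C^2)$. As $\mu_C(1)\neq0$, it follows that $V_0=\ker\mu_C$. By (9) and Theorem A,
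$$V_S=\{f:\mu_C(x_1f)=0\}.\qquad∎$$
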